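# Principal components with large entries: exact phase diagram and optimal prior in the spiked covariance model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inference of the top component of a spiked covariance matrix under a prior favoring large entries, a problem treated by Monasson with the replica method. We prove a variational formula for the free energy and the overlap. It holds at every temperature, for every top component, and for a class of priors that includes entry-wise potentials acting at any scale much larger than $N^{-1/2}$. For the quartic prior it gives back the replica equations but refutes the phase diagram drawn from them. The predicted unaligned condensed phase never dominates, and there is no maximal noise level. A single first-order transition takes place, at a prior strength that we determine, and the aligned phase is reachable in polynomial time. Finally, for components made of $o(N)$ large entries and a diffuse remainder, we give an entry-wise prior whose overlap is asymptotically the best that any estimator can achieve.

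## I. Introduction

Principal component analysis (PCA) becomes unreliable when the number $N$ of variables is comparable to the number $T$ of samples. Suppose that the population covariance has one eigenvalue $\gamma>1$ and all others equal to one. The top sample eigenvector then loses track of the population one when $r=N/T$ exceeds $r_c=(\gamma-1)^2$ [2]–[4]. Prior information can move this threshold, as was proved for nonnegative components in [5]. In protein sequence analysis, the relevant information is that a component has some large entries on top of a diffuse background [6], [7].

Monasson [1] encoded this information in a potential proportional to $\sum_i\xi_i^4$ and studied the resulting posterior with the replica method. His main prediction is that the prior helps only in a bounded window $r_c<r<r_d(\gamma)$, which closes at $\gamma\simeq5.3$. Outside the window, and whenever the prior is too strong, the estimate would condense on coordinates unrelated to the signal. He left open the validity of replica symmetry and the computational cost of recovery.

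Later rigorous work covers other regimes. Bayes-optimal inference with i.i.d. entries of order $N^{-1/2}$ is understood [8], [9]. Mismatched priors at that scale lead to Parisi-type formulas, known for Wigner noise [10], [11], and such a formula has recently been obtained for the Hopfield model [12], [13]. Spherical priors are treated in [14], and a nonlinear function of one overlap in [15]. For sparse components, diagonal and covariance thresholding are known to work beyond $r_c$ [16], [17]. None of these works gives the behavior of the posterior of [1], in which a macroscopic part of the vector can condense on any set of coordinates.

We obtain three results.

1. Theorem 1 gives the free energy and the overlap for a wide class of priors, with no ansatz and no assumption on the true component.
2. Theorem 2 and Corollary 1 give the true phase diagram of the quartic prior. The line $r_d$ does not exist, and the threshold in prior strength found in [1] is only a spinodal.
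3. Theorem 3 gives a better prior and proves that it is optimal among all estimators.

The proof of Theorem 1 combines two known ideas. One is the covering argument for low-complexity Gibbs measures [18]–[20]; a related union bound over large coordinates appears in [12]. The other is the decomposition of a spherical model into bands [21], each carrying a quadratic model in a random field, of the kind studied in [22].

## II. Probabilistic framework

### A. Model and notation

The rows of the $T\times N$ matrix $X$ are independent centered Gaussian vectors with covariance $I+\theta uu^\top$, where $\theta=\gamma-1>0$. The unit vector $u$ may depend on $N$ in any way. We set $\hat C=X^\top X/T$ and let $N/T\to r\in(0,\infty)$.

We write $|\cdot|$ for the Euclidean norm, $B$ for its unit ball, and $\sigma$ for the uniform probability on the unit sphere. The vector $x_I$ is $x$ with its entries outside $I$ set to zero. For random quantities, $o(1)$ means convergence to zero in probability.

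### B. Posterior distribution

Given a function $Q$ on $B$ and $0<\beta<\infty$, define

$$
H(\xi)=\xi\cdot\hat C\xi+Q(\xi),\qquad
\rho(d\xi)=\frac1Z\,e^{\beta TH(\xi)/2}\,\sigma(d\xi),\qquad
F=\frac{2}{\beta T}\log Z. \tag{1}
$$

The true likelihood corresponds to $\beta=\theta/\gamma$. The value $\beta=\infty$ stands for maximum a posteriori (MAP) inference, with $F=\max_{|\xi|=1}H(\xi)$. The *estimate* $\xi$ is a sample from $\rho$ if $\beta<\infty$, and a maximizer of $H$ if $\beta=\infty$.

The quartic prior of [1] is $Q=2S\sum_i\xi_i^4$, where $S=rV_0/\beta$ in the notation of that paper. The scaling in (1) is the one under which its saddle-point equations hold; see Section III-D.

### C. Admissible priors

We call $Q=Q_N$ *admissible* if it is bounded uniformly in $N$ and there are norms $\|\cdot\|_*$ on $\mathbb R^N$ such that

$$
|Q(m)-Q(m')|\le\|m-m'\|_*\ \text{ on }B,\qquad
\delta_N:=\frac{\mathbb E\|g\|_*}{\sqrt N}\to0, \tag{2}
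$$

where $g$ is a standard Gaussian vector. Adding $\|x\|_\infty+|u\cdot x|$ to the norm raises $\delta_N$ by $O(\sqrt{\log N/N})$. We may therefore assume $\|x\|_*\ge\|x\|_\infty+|u\cdot x|$.

Condition (2) holds if $|\nabla Q|=O(1)$ and $\|\nabla Q\|_1=o(\sqrt N)$ on $B$. Indeed, let $\|x\|_*$ be the supremum of $v\cdot x$ over vectors $v$ obeying these two bounds. For every $L>0$,

$$
v\cdot g\le L\|v\|_1+|v|\Big(\sum_i(|g_i|-L)_+^2\Big)^{1/2}.
$$

Letting $N\to\infty$ and then $L\to\infty$ gives $\delta_N\to0$.

In particular, $Q=\sum_iW(\xi_i)$ is admissible if $W$ is Lipschitz, $W(0)=0$, and

$$
|W'(x)|\le\Lambda\min(|x|,x^2/\tau),\qquad \Lambda\text{ fixed},\quad N\tau^2\to\infty. \tag{3}
$$

The quartic prior has $\tau=1$. The prior $S|\xi_I|^2$ with $|I|=o(N)$ is also admissible.

## III. Calculation of the free energy

### A. General formula

Let $t_+=\sqrt r/(1+\sqrt r)$. For $|p|\le1$ and $0\le s\le1$, put $\kappa=1+\theta p^2$ and

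$$
A(t;p,s)=\frac{rs}{t}+\frac{\kappa}{1-t}
+\frac1\beta\Big[r\log\frac t\beta-r-\frac t{1-t}-\log(1-t)\Big],
$$

$$
\Phi(p,s)=\inf_{0<t\le t_+}A(t;p,s). \tag{4}
$$

For $\beta=\infty$ the bracket is dropped, and $\Phi(p,s)=(\sqrt{1+\theta p^2}+\sqrt{rs})^2$. Finally, define

$$
\Psi(m)=Q(m)+\Phi\big(u\cdot m,\,1-|m|^2\big),\qquad \Psi^*=\max_{m\in B}\Psi(m). \tag{5}
$$

The vector $m$ is the structured part of the estimate, and $s=1-|m|^2$ is the weight of its diffuse part.

**Theorem 1.** *Let $Q$ be admissible and $0<\beta\le\infty$. Then $F=\Psi^*+o(1)$. Moreover, there is a random $m\in B$ such that the estimate $\xi$ satisfies*

$$
\|\xi-m\|_*=o(1),\qquad \Psi(m)\ge\Psi^*-o(1). \tag{6}
$$

*In particular $u\cdot\xi=u\cdot m+o(1)$. If $\beta=\infty$ and $a\ge0$, the same holds for any unit vector $\xi$ with $H(\xi)\ge F-a-o(1)$, with $\Psi^*-a$ in place of $\Psi^*$.*

We first record two properties of (4). The function $\Phi$ is nondecreasing in $s$. Since $1\le1/(1-t)\le1+\sqrt r$, we also have, for $p^2\ge p'^2$ and finite values of $\Phi$,

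$$
\theta(p^2-p'^2)\le\Phi(p,s)-\Phi(p',s)\le\theta(1+\sqrt r)(p^2-p'^2). \tag{7}
$$

Next, set $d=t/\beta$ and $\chi=t^2/(r(1-t)^2)$. The quantity $\chi$ increases from $0$ to $1$ on $(0,t_+]$, and

$$
\frac{t^2}{r}\,\partial_tA=(\kappa-s)\chi-(s-d)(1-\chi).
$$

Suppose $0<s<\kappa$. The right side is negative near $t=0$ and increasing as long as $d<s$. It is positive when $d\ge s$ or $t=t_+$. Hence $A$ has exactly one stationary point in $(0,t_+)$, and this point is its minimizer. It solves

$$
\frac{r(s-d)}{t^2}=\frac{\kappa-d}{(1-t)^2},
\qquad\text{equivalently}\qquad
s=d+\frac{(\kappa-s)\chi}{1-\chi}. \tag{8}
$$

### B. Integration over the diffuse part

Let $E$ be a plane containing $u$. For $y\in E\cap B$ and a unit vector $\omega\in E^\perp$, put $\xi(y,\omega)=y+\sqrt{1-|y|^2}\,\omega$. With $d\omega$ the uniform probability, let

$$
f_E(y)=\frac2{\beta T}\log\int e^{\beta|X\xi(y,\omega)|^2/2}\,d\omega .
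$$

For $\beta=\infty$, let $f_E(y)=\max_\omega|X\xi(y,\omega)|^2/T$. Write $p=u\cdot y$, $s=1-|y|^2$ and $\varphi(y)=\Phi(p,s)-(r/\beta)\log s$, the last term being absent for $\beta=\infty$.

**Lemma 1.** *The function $\varphi$ extends continuously to the closed disc. For every $\varepsilon>0$ there is $c>0$, independent of $E$ and $u$, such that for large $N$*

$$
\mathbb P\Big(\sup_y|f_E(y)-\varphi(y)|>\varepsilon\Big)\le e^{-cN}.
$$

*Proof.* In an orthonormal basis of $E$ starting with $u$, the law of $f_E$ depends neither on $E$ nor on $u$. Fix $y$ with $0<|y|<1$, and set $v=\kappa-s>0$ and $n=N-2$. For $w\in E^\perp\simeq\mathbb R^n$,

$$
X(y+w)=\sqrt v\,h+Gw,
$$

where $h\in\mathbb R^T$ and $G\in\mathbb R^{T\times n}$ have independent standard Gaussian entries.

*Random matrix limits.* Let $M=G^\top G/T$. The map $z(t)=r/t+1/(1-t)$ is a decreasing bijection from $(0,t_+)$ onto $((1+\sqrt r)^2,\infty)$. The top eigenvalue of $M$ tends to $(1+\sqrt r)^2$, and the Marchenko–Pastur law [23] gives, for $z=z(t)$,

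$$
\frac1N\operatorname{tr}(z-M)^{-1}\to\frac tr,\qquad
\frac1N\log\det(z-M)\to\ell:=\frac{zt}r-1-\log\frac tr+\frac1r\log(1-t).
$$

The second limit follows from the first by integration in $z$.

The concave quadratic $U(w)=|\sqrt v\,h+Gw|^2/T-z|w|^2$ is maximal at $w_z=\sqrt v\,(z-M)^{-1}G^\top h/T$. Quadratic forms in $h$ concentrate around their traces, so

$$
U(w_z)\to v\Big[1+r\Big(\frac{zt}{r}-1\Big)\Big]=\frac v{1-t},
\qquad
|w_z|^2=-\partial_z\big[U(w_z)\big]\to\frac{v\chi}{1-\chi}.
$$

The limit may be differentiated because $U(w_z)$ is convex in $z$. From now on $t$ is the solution of (8).

*Case $\beta=\infty$.* Here $d=0$, so $|w_z|^2\to s$. The point $w_z$ maximizes $|\sqrt v\,h+Gw|^2$ on its own sphere, and this maximum, divided by $T$, is Lipschitz in the radius with a constant that is bounded with high probability. Hence $f_E(y)\to zs+v/(1-t)=\Phi(p,s)$.

*Case $\beta<\infty$.* The Gaussian measure proportional to $e^{\beta TU(w)/2}dw$ has mean $w_z$ and covariance $(\beta T)^{-1}(z-M)^{-1}$. This covariance has norm $O(1/N)$, and its trace tends to $d$. By (8), $|w|^2$ concentrates at $s$. For fixed $\eta>0$, the shell $\big||w|^2-s\big|\le\eta$ therefore carries at least half of

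$$
\int e^{\beta TU/2}dw=e^{\beta TU(w_z)/2}\Big(\frac{2\pi}{\beta T}\Big)^{n/2}\det(z-M)^{-1/2}.
$$

The shell has volume $(2\pi es/n)^{n/2}e^{O(\eta N)+o(N)}$. On each of its spheres the mean of $e^{\beta TU/2}$ is $\exp\{\frac{\beta T}2(f_E(y)-zs+O(\eta))\}$. Comparing the two expressions and letting $\eta\to0$ gives

$$
f_E(y)\to zs+\frac v{1-t}+\frac r\beta\Big[\log\frac r{\beta es}-\ell\Big]
=A(t;p,s)-\frac r\beta\log s=\varphi(y).
$$

*Concentration and uniformity.* For a large constant $L$, the event $\|X\|_{\rm op}\le L\sqrt T$ has probability at least $1-e^{-cN}$. On it, $f_E(y)$ is $2L/\sqrt T$-Lipschitz in $X$ for the Frobenius norm. Gaussian concentration, applied to a Lipschitz extension, turns the convergence above into an exponential bound for each fixed $y$.

On the same event, $|f_E(y)-f_E(y')|\le2L^2(|y-y'|+|\sqrt s-\sqrt{s'}|)$. The limit $\varphi$ inherits this modulus and extends to the closed disc. The extension agrees with the formula at $y=0$, because $\Phi$ is continuous for $s>0$; for $\beta=\infty$ it also agrees on the boundary. A finite net of the disc completes the proof. ∎

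### C. Proof of Theorem 1

Under $\sigma$, the projection $y$ of $\xi$ on a plane has density $\frac{N-2}{2\pi}s^{(N-4)/2}$, and $\omega$ is uniform and independent of $y$. Since $Q$ and $\varphi$ are bounded, for $\beta<\infty$ we have

$$
s^{(N-4)/2}e^{\beta T(Q+\varphi)/2}
=\exp\Big\{\frac{\beta T}2\big[\zeta_N(Q+\Phi)+o(1)\big]\Big\},
\qquad \zeta_N=\frac{N-4}{rT}\to1. \tag{9}
$$

*Lower bound.* Let $m$ maximize $\Psi$, and let $E$ contain $u$ and $m$. A uniform unit vector $\omega\in E^\perp$ satisfies $\mathbb E\|\omega\|_*\le2\delta_N$ for large $N$. To see this, write the projection of $g$ on $E^\perp$ as $\omega$ times an independent length, and note that projecting $g$ does not increase $\mathbb E\|g\|_*$, by Jensen's inequality.

For $\beta<\infty$, let $\nu$ be the probability measure proportional to $e^{\beta|X\xi(m,\omega)|^2/2}d\omega$. Jensen's inequality and (2) give

$$
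\frac2{\beta T}\log\int e^{\beta TH(\xi(m,\omega))/2}d\omega
\ \ge\ f_E(m)+Q(m)-\int\|\omega\|_*\,d\nu. \tag{10}
$$

The law of $X$ is invariant under orthogonal maps of $E^\perp$, so the average of $\nu$ over the data is uniform. The last term in (10) is thus $o(1)$. For $\beta=\infty$, use instead a maximizing $\omega$, which the same invariance allows us to choose uniformly distributed. This gives $F\ge\Psi^*-o(1)$ directly.

For $\beta<\infty$ we must still integrate over $y$. Since $\Psi(m)\ge\Psi(0)$, the weight $1-|m|^2$ is bounded away from zero. Jensen's inequality gives $\|x\|_*\le\sqrt{\pi/2}\,\delta_N\sqrt N\,|x|$ for all $x$. Moving $y$ within distance $1/N$ of $m$ therefore changes $H$ by $o(1)$, uniformly in $\omega$, and changes the density of $y$ by a bounded factor. Integrating over this small disc and using (9) and (10), we get $F\ge\Psi^*-o(1)$.

*Upper bound.* Fix $\varepsilon>0$. By the dual Sudakov inequality [24, Sec. 3.3], $B$ is covered by at most $\exp(CN\delta_N^2/\varepsilon^2)=e^{o(N)}$ closed $\|\cdot\|_*$-balls of radius $\varepsilon$, with $C$ universal. Intersecting them with $B$ gives compact convex cells. For each cell $R$, let $m_R$ be its point of least Euclidean norm, and let $E_R$ be a plane containing $u$ and $m_R$. By a union bound, with high probability Lemma 1 holds with error $\varepsilon$ for all these planes.

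Let $\xi\in R$ be a unit vector, and $y$ its projection on $E_R$. Convexity of $R$ gives $\xi\cdot m_R\ge|m_R|^2$, and hence $|y|\ge|m_R|$. Also, $u\cdot y=u\cdot\xi$ is within $2\varepsilon$ of $u\cdot m_R$, and $Q(\xi)\le Q(m_R)+2\varepsilon$. By (7) and monotonicity in $s$,

$$
Q(\xi)+\Phi(u\cdot y,1-|y|^2)\le\Psi(m_R)+C_1\varepsilon,
$$

where $C_1,C_2$ denote constants depending only on $r,\theta,\beta$. For $\beta=\infty$ it follows that

$$
H(\xi)\le\Psi(m_R)+C_2\varepsilon. \tag{11}
$$

For $\beta<\infty$, bound $Q$ by $Q(m_R)+2\varepsilon$ and integrate over all $\omega$, then over the projection of $R$ on $E_R$. By (9),

$$
\int_Re^{\beta TH/2}d\sigma\le\exp\Big\{\frac{\beta T}2\big[\zeta_N\Psi(m_R)+C_2\varepsilon+o(1)\big]\Big\}. \tag{12}
$$

There are $e^{o(N)}$ cells, so in both cases $F\le\Psi^*+C_2\varepsilon+o(1)$.

*Location of the estimate.* Take $m=m_R$ for a cell $R$ containing $\xi$, so that $\|\xi-m\|_*\le2\varepsilon$. By (12) and the lower bound, the cells with $\Psi(m_R)<\Psi^*-2C_2\varepsilon$ have exponentially small total mass under $\rho$. For $\beta=\infty$, (11) gives $\Psi(m)\ge\Psi^*-a-C_2\varepsilon-o(1)$. Letting $\varepsilon\to0$ slowly with $N$ proves the theorem. ∎

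### D. Case of $K$ equal large entries

Take the quartic prior, $\beta<\infty$ and $u=K^{-1/2}(1,\dots,1,0,\dots,0)$, as in [1]. Every maximizer of $\Psi$ vanishes outside the first $K$ coordinates. Indeed, we may assume that its entries are nonnegative. If $m_j>0$ for some $j>K$, replace $(m_1,m_j)$ by $(\sqrt{m_1^2+m_j^2},0)$. This preserves $|m|$, does not lower $Q$, and strictly raises $p$, contradicting (7).

Thus (5) is a $K$-dimensional problem. At a maximizer $m\ne0$, differentiation and (8) give

$$
m_i-\frac{4St}r\,m_i^3=\frac{\theta p\,t}{r\sqrt K\,(1-t)},\qquad
\sum_{i\le K}m_i^2=1-d-(\kappa-d)\chi .
$$

With $2\hat\mu=\beta/t$, these are exactly the saddle-point equations of [1, Sec. III-C]. The replica symmetric equations are therefore correct, and assumption (A2) of [1], that no large entry appears outside the support of $u$, always holds at equilibrium. Theorem 1 also tells us which solution to select.

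## IV. Results for large-entry priors

### A. Warm-up: flat prior

Let $Q=0$, $r<r_c$, and $\beta>t_0:=r/(r+\theta)$, so that $t_0<t_+$. We have

$$
\Psi(m)\le\Phi(p,1-p^2)\le A(t_0;p,1-p^2),
$$

and the last quantity does not depend on $p$. The first inequality is an equality for $m=pu$, and the second one exactly when $t_0$ solves (8). Hence

$$
(u\cdot\xi)^2\to\Big(1-\frac{t_0}\beta\Big)\frac{\theta^2-r}{\theta^2+\theta r},
$$

which for $\beta=\infty$ is the classical PCA overlap [4].

For $r>r_c$, set $c_0=(1+\sqrt r)(\sqrt r-\theta)>0$. For all $t\le t_+$ we have $r/t-\theta/(1-t)\ge c_0$. Therefore, at any temperature,

$$
\Phi(0,s+x)\ge\Phi(p,s)+c_0x\qquad\text{whenever }p^2\le x\le1-s. \tag{13}
$$

Taking $x=|m|^2$ shows that, without a prior, the overlap vanishes.

Inequality (13) also shows that the condition $\delta_N\to0$ cannot be dropped. Take $\beta=\infty$ and $Q=b\|\xi\|_1/\sqrt N$. Then $\Psi^*\le(1+\sqrt r)^2+b^2/(4c_0)$. However, the top eigenvector of the compression of $\hat C$ to $u^\perp$ is uniformly distributed, which gives $F\ge(1+\sqrt r)^2+b\sqrt{2/\pi}-o(1)$. For small $b>0$ the formula fails.

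### B. Quartic prior at any temperature

Let $Q=2S\|\xi\|_4^4$ with $S\ge0$ fixed. For $r>r_c$ define

$$
\Delta(m)=\Phi(0,1)-\Phi(u\cdot m,1-|m|^2),\qquad
S_c=\min_{0\ne m\in B}\frac{\Delta(m)}{2\|m\|_4^4}. \tag{14}
$$

By (13), $\Delta(m)\ge c_0|m|^2$. The minimum is therefore attained, and $S_c\ge c_0/2$. Testing $m=e_1/\sqrt2$ gives $S_c\le\bar S:=2[\Phi(0,1)-\Phi(0,\frac12)]$, a finite bound independent of $N$ and $u$. For $\beta=\infty$, testing $m=e_1$ gives

$$
\tfrac12(1+\sqrt r)(\sqrt r-\theta)\le S_c\le\tfrac12\big[(1+\sqrt r)^2-1\big]. \tag{15}
$$

**Theorem 2.** *Let $0<\beta\le\infty$, let $u$ be arbitrary, and fix $\varepsilon>0$.*

*(a) For all $r$, $\gamma$ and $S$,*

$$
(u\cdot\xi)^2\ge\|u\|_\infty^2\,\|\xi\|_4^2-o(1).
$$

*(b) If $r>r_c$ and $S\le S_c-\varepsilon$, then $u\cdot\xi\to0$ and $\|\xi\|_\infty\to0$ in probability.*

*(c) If $r>r_c$ and $S\ge S_c+\varepsilon$, then $\|\xi\|_4^2\ge c_0/(2S_c)-o(1)$, and*

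$$
\frac{c_0}{2S_c}\|u\|_\infty^2-o(1)\le(u\cdot\xi)^2\le\Big(\frac{8S}{c_0}\Big)^2\|u\|_\infty^2+o(1).
$$

*Proof.* On $B$ we have $\big|\|x\|_4^4-\|x'\|_4^4\big|\le4\|x-x'\|_\infty$. By (6), it is enough to prove the claims for $m$. Write $p=u\cdot m$.

(a) Choose $j$ with $|u_j|=\|u\|_\infty$. The vector $|m|e_j$ has the same Euclidean norm as $m$ and at least the same value of $Q$. Its squared overlap is $\|u\|_\infty^2|m|^2$. By (7) and the near-optimality of $m$,

$$
p^2\ge\|u\|_\infty^2|m|^2-o(1).
$$

The claim follows from $|m|\ge\|m\|_4$.

(b) By (14),

$$
\Psi(m)-\Psi(0)=2S\|m\|_4^4-\Delta(m)\le-\Big(1-\frac S{S_c}\Big)\Delta(m)\le-\frac{\varepsilon c_0}{\bar S}|m|^2 .
$$

Hence $|m|=o(1)$.

(c) Let $m_c$ attain the minimum in (14). Then $2S_c\|m_c\|_4^4=\Delta(m_c)\ge c_0\|m_c\|_4^2$, so $\|m_c\|_4^2\ge c_0/(2S_c)$. For every $x\in B$,

$$
\Psi(x)-\Psi(0)\le2(S-S_c)\|x\|_4^4,
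$$

with equality at $x=m_c$. Thus $\|m\|_4^4\ge\|m_c\|_4^4-o(1)$, and (a) gives the lower bound on the overlap.

For the upper bound, compare $m$ with $m-pu$, which has zero overlap and squared norm $|m|^2-p^2$. By (13),

$$
\Psi(m-pu)-\Psi(m)\ge c_0p^2-8S|p|\,\|u\|_\infty .
$$

The left side is at most $o(1)$. ∎

Suppose that $u$ has an entry of order one. Part (a) says that the estimate cannot condense without aligning with $u$. Parts (b) and (c) say that, for *every* $r>r_c$, the overlap jumps at the finite strength $S_c$ and stays positive for all larger strengths.

This refutes the phase diagram of [1, Sec. IV-C]. That diagram rests on the assertion that a condensate on a wrong coordinate, once it exists, has a larger free energy than the aligned one. The proof of (a) shows the opposite: moving an unaligned condensate to the largest entry of $u$ gains at least $\theta\|u\|_\infty^2|m|^2$.

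### C. MAP inference with one large entry

This is the case for which $r_d$ was predicted. Following [1], define

$$
\mathcal S(x)=\frac{(1+y_x)(r-\theta y_x)}{4x\,y_x},\qquad
y_x=\sqrt{\frac{r(1-x)}{1+\theta x}},\qquad
S_-=\min_{0<x<1}\mathcal S(x).
$$

**Corollary 1.** *Let $u=e_1$, $\beta=\infty$ and $r>r_c$. Then*

$$
S_c=\min_{0<x\le1}\frac{(1+\sqrt r)^2-\big(\sqrt{1+\theta x}+\sqrt{r(1-x)}\big)^2}{2x^2}\ >\ S_- .
$$

*The squared overlap tends to $0$ for $S<S_c$. For every $S>S_c$ it tends to the largest root of $\mathcal S(x)=S$ in $(0,1)$. This root tends to $1$ as $S\to\infty$.*

*Proof.* Replacing $m$ by $|m|e_1$ does not raise the ratio in (14), which gives the formula for $S_c$. The proof of Theorem 2(a) gives $p^2=|m|^2+o(1)$. Hence $p^2$ approaches the set of maximizers on $[0,1]$ of

$$
\psi(x)=2Sx^2+\big(\sqrt{1+\theta x}+\sqrt{r(1-x)}\big)^2 .
$$

Direct differentiation gives

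$$
\psi'(x)=4x\big(S-\mathcal S(x)\big),\qquad
\psi''(x)=4S-\frac{\sqrt r\,\gamma^2}{2[(1+\theta x)(1-x)]^{3/2}} .
$$

Since $(1+\theta x)(1-x)$ is concave, $\psi''$ is positive on an interval, possibly empty. Moreover $\psi'(0)=-c_0<0$ and $\psi'(1^-)=-\infty$. So $\psi'$ has at most two zeros. For $S>S_c$ we have $\max\psi>\psi(0)$, and the larger zero is the unique maximizer. It tends to $1$ as $S\to\infty$ because $\max\psi\ge2S$.

At $S=S_c$, the function $\psi$ first decreases and later returns to $\psi(0)$. Its derivative is then positive somewhere, so $S_c>S_-$. ∎

The threshold $S_-$ of [1] thus marks only the appearance of a local maximum. For large $r$, [1] finds $S_-\sim r/4$, whereas (15) gives $S_c\sim r/2$.

*Computational cost.* The aligned phase contains no hard region, for any $u$. We use a grid search in the spirit of [25]. Let $D$ range over the diagonal matrices with entries in $\{0,\varepsilon,2\varepsilon,\dots\}$ and trace at most one. There are at most $(N+1)^{1/\varepsilon}$ of them. For each $D$ and each unit vector $\xi$,

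$$
H(\xi)=\xi\cdot(\hat C+4SD)\xi-2S\operatorname{tr}D^2+2S\sum_i(\xi_i^2-D_{ii})^2 .
$$

If $D_{ii}$ is $\xi_i^2$ rounded down to the grid, the last sum is at most $\varepsilon$. Consequently, the best of the top eigenvectors of the matrices $\hat C+4SD$ satisfies $H\ge F-2S\varepsilon$.

Apply Theorem 1 to this vector with $a=2S\varepsilon$. The bounds of Theorem 2(c) and Corollary 1 then hold up to an error that vanishes with $\varepsilon$. Any fixed accuracy is therefore reached in polynomial time.

### D. An optimal prior

The upper bound in Theorem 2(c) reveals a weakness of the quartic prior. For $r>r_c$ and fixed $S$, its squared overlap is $O(1/k)$ if the large entries of $u$ are spread evenly over $k$ coordinates. We now remove this loss.

Fix $0<\alpha<1$ and let $1\le k=o(N)$. Let $\mathcal U$ be the set of unit vectors $u$ for which some set $J$, unknown to the observer, satisfies

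$$
|J|\le k,\qquad |u_J|^2=\alpha,\qquad \sum_{i\notin J}u_i^4\le\frac4N .
$$

The last condition says that the remainder is diffuse. A uniformly random remainder meets it with high probability. Let $q$ be the root in $(\alpha,1)$ of

$$
r(q-\alpha)(1+\theta q)=\theta^2(1-\alpha)\,q(1-q), \tag{16}
$$

and put

$$
S_*=\frac{r\gamma}{\theta(1-\alpha)}.
$$

The root exists and is unique, since the difference of the two sides of (16) is a convex quadratic that is negative at $\alpha$ and positive at $1$.

**Theorem 3.** *Let $r>0$ and $\gamma>1$ be arbitrary.*

*(a) Take $\tau^2=(kN)^{-1/2}$ and $Q(\xi)=S_*\sum_i(\xi_i^2-\tau^2)_+$. The MAP estimate satisfies $(u\cdot\xi)^2\to q$ in probability, uniformly over $u\in\mathcal U$.*

*(b) Suppose $k^2\log N=o(N)$. Let $b=4\gamma\sqrt{\log N/T}$, and let $\Pi$ be the projector on the coordinates with $\hat C_{ii}>1+2b$. The top eigenvector of $\hat C+S_*\Pi$ has the same limiting overlap.*

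*(c) Every unit-vector estimator $\hat\xi(X)$ satisfies*

$$
\limsup_{N\to\infty}\ \inf_{u\in\mathcal U}\mathbb E\,(u\cdot\hat\xi)^2\le q .
$$

Equation (16) is the usual Bayes-optimal fixed point [8], [9] for a signal of which a part $\alpha$ is revealed. The theorem says that an entry-wise prior attains this value without being told the large entries or their positions. Part (b) borrows the selection rule of [16], and a data-dependent diagonal correction is used for a different prior in [26].

The value $q$ exceeds $\alpha$, the squared overlap of a perfect estimate of the large entries alone. By (16), it also exceeds the PCA value of Section IV-A.

*Proof.* Set

$$
t=\frac{\theta(1-q)}\gamma,\quad
\mu=\frac\theta{1-t},\quad
\lambda_1=\frac1q,\quad
\lambda_2=\frac{q-\alpha}{q(1-\alpha)},\quad
s_*=\lambda_2(1-q).
$$

Then $\lambda_1>1>\lambda_2>0$, $\alpha\lambda_1+(1-\alpha)\lambda_2=1$, and $s_*=1-q\,[\alpha\lambda_1^2+(1-\alpha)\lambda_2^2]$. Using $1-t=(1+\theta q)/\gamma$ and (16), we find

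$$
\frac rt=\frac\mu{\lambda_2},\qquad
\frac rt-S_*=\frac\mu{\lambda_1},\qquad
\frac{rs_*}{t^2}=\frac{1+\theta q}{(1-t)^2}. \tag{17}
$$

The last identity implies $t<t_+$. Let $\Gamma=r/t+1/(1-t)$. For a set $I$, let $\Psi_I$ be the functional (5) with $\beta=\infty$ and prior $S_*|m_I|^2$.

*Step 1: a deterministic claim.* Suppose $\limsup|u_I|^2\le\alpha$. We claim that $\max\Psi_I\le\Gamma+o(1)$, and that any sequence $m$ with $\Psi_I(m)\ge\Gamma-o(1)$ has $(u\cdot m)^2\to q$. If $|u_I|^2\to\alpha$, we also claim that $\max\Psi_I\to\Gamma$.

Inserting our value of $t$ in (4) and using (17),

$$
\Psi_I(m)\le\Gamma-\mu\Big[\frac{|m_I|^2}{\lambda_1}+\frac{|m_{I^c}|^2}{\lambda_2}-p^2\Big]. \tag{18}
$$

By the Cauchy–Schwarz inequality,

$$
p^2\le\big(\lambda_1|u_I|^2+\lambda_2|u_{I^c}|^2\big)\Big(\frac{|m_I|^2}{\lambda_1}+\frac{|m_{I^c}|^2}{\lambda_2}\Big). \tag{19}
$$

The first factor is at most $1+o(1)$, which proves the upper bound.

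Now assume $\Psi_I(m)\ge\Gamma-o(1)$. Pass to a subsequence along which $|u_I|$, $|m_I|$, $|m_{I^c}|$ and $p$ converge. In the limit, (18) is an equality and its bracket vanishes. Equality in (18) means that

$$
\frac{rs}{t^2}=\frac{1+\theta p^2}{(1-t)^2}. \tag{20}
$$

Since $t<t_+$, this excludes $|m|\to0$. The vanishing of the bracket then forces, through (19),

$$
|u_I|^2=\alpha,\qquad |m_I|=\lambda_1\sqrt\alpha\,|p|,\qquad |m_{I^c}|=\lambda_2\sqrt{1-\alpha}\,|p|
$$

in the limit. Hence $s=1-p^2[\alpha\lambda_1^2+(1-\alpha)\lambda_2^2]$. Equation (20) is now linear in $p^2$, and by (17) its unique solution is $q$.

Finally, if $|u_I|^2\to\alpha$, the vector $\sqrt q\,(\lambda_1u_I+\lambda_2u_{I^c})$ has $\Psi_I\to\Gamma$.

*Step 2: proof of (a).* Take any sequence $u\in\mathcal U$. For $|I|=o(N)$, the Cauchy–Schwarz inequality gives

$$
|u_I|^2\le\alpha+2\sqrt{|I|/N}=\alpha+o(1). \tag{21}
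$$

The prior satisfies (3), and $Q(x)\ge S_*|x_J|^2-S_*k\tau^2$ with $k\tau^2\to0$. By Step 1, $\Psi^*\ge\Gamma-o(1)$.

Let $m$ be given by (6), and let $I=\{i:|m_i|>\tau\}$. Then $|I|\le\tau^{-2}=o(N)$ and $\Psi_I(m)\ge\Psi(m)\ge\Gamma-o(1)$. Step 1 gives $(u\cdot m)^2\to q$. The sequence $u$ was arbitrary, so the convergence is uniform.

*Step 3: proof of (b).* By the chi-square tail bound, $\max_i|\hat C_{ii}-1-\theta u_i^2|\le b$ with probability at least $1-2/N$. On this event the selected coordinates contain $I_0$ and are contained in $I_1$, where

$$
I_0=\{i:\theta u_i^2>3b\},\qquad I_1=\{i:\theta u_i^2>b\}.
$$

Both sets are deterministic, of size at most $\theta/b=o(N)$. We have $|u_{I_0}|^2\ge\alpha-3kb/\theta=\alpha-o(1)$, so by (21) both sets carry mass $\alpha+o(1)$. By Theorem 1 and Step 1, the priors $S_*|\xi_{I_0}|^2$ and $S_*|\xi_{I_1}|^2$ both have $F=\Gamma+o(1)$.

The top eigenvector $\xi$ of $\hat C+S_*\Pi$ therefore satisfies

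$$
\xi\cdot\hat C\xi+S_*|\xi_{I_1}|^2\ge\lambda_{\max}(\hat C+S_*\Pi)\ge\Gamma-o(1).
$$

It is a near-maximizer for the second prior. Theorem 1 and Step 1 give the overlap.

*Step 4: proof of (c).* Draw $u=\sqrt\alpha\,e_1+\sqrt{1-\alpha}\,w$, with $w$ uniform on the unit sphere of $e_1^\perp$. Then $u\in\mathcal U$ with high probability. The posterior is this prior tilted by $e^{\beta|X\xi|^2/2}$, with $\beta=\theta/\gamma$.

Condition on $u$ and take $E=\operatorname{span}(e_1,u)$. The projection of a posterior sample $\xi$ on $E$ is determined by $p=u\cdot\xi$, and its diffuse weight is

$$
s(p)=1-\alpha-\frac{(p-\alpha)^2}{1-\alpha}.
$$

The prior density of $p$ is proportional to $s(p)^{(N-4)/2}$. By Lemma 1 and Laplace's method, $p$ concentrates on the maximizers of $\Phi(p,s(p))$.

With our value of $t$, (17) gives

$$
\Phi(p,s(p))\le A(t;p,s(p))=\text{const}+\mu\Big[p^2-\frac{(p-\alpha)^2}{\lambda_2(1-\alpha)}\Big].
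$$

The right side is strictly concave in $p$, with its maximum at $p=q$. At that point $d=1-q$, $s-d=qs_*$ and $\kappa-d=q(1+\theta q)$. By (17), equation (8) holds, so the inequality is an equality at $p=q$. Thus $u\cdot\xi\to q$.

Let $\xi^1,\dots,\xi^n$ be independent posterior samples, with $n$ fixed. Given $X$, the vector $u$ is itself such a sample. Hence $\xi^i\cdot\xi^j\to q$ for $i\ne j$, and

$$
n\,\mathbb E(u\cdot\hat\xi)^2=\mathbb E\sum_{i=1}^n(\xi^i\cdot\hat\xi)^2
\le\mathbb E\,\lambda_{\max}\big((\xi^i\cdot\xi^j)_{i,j}\big)\to1+(n-1)q .
$$

The infimum over $\mathcal U$ is at most the prior average plus $o(1)$. Dividing by $n$ and letting $n\to\infty$ proves (c). ∎

## V. Conclusion

For priors acting on entries much larger than $N^{-1/2}$, the free energy and the overlap are governed exactly by the functional (5). This establishes the replica symmetric equations of [1] and corrects their interpretation. When the component has an entry of order one, a strong enough quartic prior yields a positive overlap at every noise level, and this overlap can be reached in polynomial time. A thresholded quadratic prior attains the optimal overlap (16) for any number $o(N)$ of large entries.

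Several questions remain. Our proofs use Gaussian samples, and the optimal prior requires $\gamma$ and $\alpha$ to be known. Potentials acting at the scale $N^{-1/2}$, such as the nonnegativity constraint of [5], lie outside Theorem 1. The efficient estimator of Theorem 3(b) needs $k\ll\sqrt{N/\log N}$, and hardness results for sparse PCA [27] suggest an obstruction when $k$ is much larger than $\sqrt N$ and $r>r_c$. Finally, we have not determined how long local Monte Carlo dynamics takes to cross the first-order transition.
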